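\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[authoryear,comma,square]{natbib}

\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\SoS}{\mathrm{SoS}}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\bPhi}{\bar\Phi}
\newcommand{\one}{\mathbf 1}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}

\begin{document}

\title{Shortest Confidence Intervals for Selected Parameters\\ under Arbitrary Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose confidence intervals are reported only for the $k$ of $m$ shift parameters that have the largest estimates.
Benjamini, Hechtlinger and Stark showed that, for independent estimators, the intervals cover simultaneously if the lower endpoints are Bonferroni adjusted for $m$ and the upper endpoints for $k$.
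They conjectured that positive dependence is also allowed.
We show that the result holds under every form of dependence and that the error bound is then exact.
We also find the sharp bound under independence, and treat selection by absolute value and random $k$.
We then ask whether any other method can guarantee shorter intervals.
For normal marginals, unknown dependence and confidence level at least 95\%, none can when $k=1$ and $m\ge100$: the best fixed offsets are exactly minimax among all procedures.
For general $k$ they are minimax up to an explicit additive term that tends to zero as $m$ grows, uniformly in $k$.
Finally, the adaptive ``zoom'' intervals for unknown dependence can be truncated above, at no cost in confidence level, at a distance from the estimate that does not depend on $m$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A study that estimates many effects usually reports only the few that look largest.
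Those estimates tend to be too high, so their confidence intervals need an adjustment.
The estimators are also seldom independent: treatments share a control group, genetic markers are linked, and prediction rules are scored on the same test set.
Often little is known about the errors beyond their marginal distributions.

\citet{bhs}, hereafter BHS, proposed controlling the probability that some reported interval misses its parameter, the \emph{simultaneous over the selected} (SoS) error rate.
Their main result concerns the $k$ largest of $m$ independent estimates.
If each lower endpoint has marginal error probability $p$ and each upper endpoint has marginal error probability $q$, then the SoS error rate is at most $mp+kq$.
Earlier, \citet{venter} and \citet{fcw} had obtained intervals of this kind for independent normal estimators.
BHS conjectured that their result survives positive regression dependence.
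They also asked about random $k$ and about selecting the $k$ estimates that are largest in absolute value.

Later work has handled dependence with intervals whose length adapts to the data.
Examples are the hybrid intervals of \citet{akm}, locally simultaneous inference \citep{lsi}, the two-step method of \citet{pzs}, the zoom correction \citep{zoom}, and the Cumulative-Gap interval \citep{sb}.
These methods do well when a few estimates stand out.
When the estimates are close together, the locally simultaneous, zoom and Cumulative-Gap intervals all become the usual simultaneous intervals, with both endpoints adjusted for $m$.
\citet{lsi,zoom} list independence as a limitation of the asymmetric intervals, and the first of those papers asks how asymmetry and adaptation might be combined.

Section~\ref{sec:largest} shows that the bound $mp+kq$ needs no assumption on the dependence, and that it is attained.
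The proof is short.
For $k=1$ it is essentially the comparison behind classical confidence bounds for the largest of several means \citep{saxena,dudewicz}.
The case $k=1$, $p=q$ of the bound also appears, for jointly normal estimators, in the calibration used by \citet[eq.~(4.5)]{sb}.
The same section addresses the other two questions of BHS.

Our main result, in Section~\ref{sec:shortest}, is a converse that applies to all procedures, adaptive or not.
With normal marginals and unknown dependence, it determines the shortest length that can be guaranteed for the interval for the largest of $m\ge100$ estimates.
For general $k$ it determines that length to within a small additive error.
Section~\ref{sec:zoom} combines asymmetry with adaptation.
It gives intervals that lie inside the zoom intervals for every data set and whose maximum length, for fixed $k$, is asymptotically half as large.

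\section{Coverage over the selected parameters}\label{sec:setup}

We observe $Y_i=\theta_i+Z_i$, $i=1,\dots,m$.
Unless stated otherwise, the joint distribution of the errors $Z_i$ is arbitrary.
For $y\in\R^m$, let $S_k(y)$ be the set of indices of the $k$ largest components, with ties broken by index, and let $y_{(k)}$ be the $k$th largest component.
If intervals $\cI_i(Y)$ are reported for $i$ in a selected set $S(Y)$, then
\[
\SoS\equiv\Pr\{\theta_i\notin\cI_i(Y)\text{ for some }i\in S(Y)\}.
\]

Fix $p,q>0$ with $p+q<1$, and offsets $c_i,d_i$ such that
\begin{equation}\label{eq:tails}
\Pr\{Z_i>c_i\}\le p,\qquad \Pr\{Z_i<-d_i\}\le q.
\end{equation}
The intervals of BHS are
\begin{equation}\label{eq:intervals}
\cI_i(Y)=[Y_i-c_i,\;Y_i+d_i],\qquad i\in S_k(Y).
\end{equation}
We write $\phi$ and $\Phi$ for the standard normal density and distribution function, $\bPhi\equiv1-\Phi$, and $z_u\equiv\bPhi^{-1}(u)$.

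\section{Largest $k$ of $m$ dependent estimates}\label{sec:largest}

\begin{prop}\label{prop:main}
Consider the intervals \eqref{eq:intervals}.
\begin{enumerate}
\item[(a)] For every $\theta$ and every joint distribution satisfying \eqref{eq:tails}, $\SoS\le mp+kq$.
\item[(b)] If the errors are independent, $\SoS\le1-(1-p-q)^k(1-p)^{m-k}$.
\item[(c)] Suppose \eqref{eq:tails} holds with equality.
If $mp+kq\le1$, then for any common continuous marginal distribution, the bound in (a) is the supremum of $\SoS$ over $\theta$ and over joint distributions.
The bound in (b) is the supremum over $\theta$ and over independent normal errors with known, possibly unequal, variances.
\end{enumerate}
\end{prop}

Part (a) proves the dependence conjecture of BHS, and shows that the sign of the dependence is irrelevant.
The reason is that the $k$ random upper endpoints are controlled by $k$ indices that are not random.

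\begin{lemma}\label{lem:exchange}
Let $y,\tau\in\R^m$. If $y_i\ge\tau_i$ for all $i\in S_k(\tau)$, then $y_j\ge\tau_j$ for all $j\in S_k(y)$.
\end{lemma}

\begin{proof}
Let $j\in S_k(y)\setminus S_k(\tau)$.
The two sets have the same size, so there is an $i\in S_k(\tau)\setminus S_k(y)$.
Then $y_j\ge y_i\ge\tau_i\ge\tau_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Put $\tau_i=\theta_i-d_i$ and $A=S_k(\tau)$. Consider the event
\[
\{-d_i\le Z_i\le c_i\text{ for all }i\in A\}\cap\{Z_j\le c_j\text{ for all }j\notin A\}.
\]
On this event every lower endpoint is at most its parameter.
By Lemma~\ref{lem:exchange}, every selected upper endpoint is at least its parameter.
The set $A$ is not random, so the union bound gives (a) and independence gives (b).

To show that (a) is sharp, let $F$ be the common marginal and $c,d$ the common offsets.
Take disjoint events $O_1,\dots,O_m$ of probability $p$ and $U_1,\dots,U_k$ of probability $q$, and set $U_i=U_k$ for $i>k$.
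Given which event occurs, draw the $Z_i$ independently from $F$ conditioned on $(c,\infty)$ if $O_i$ occurs, on $(-\infty,-d)$ if $U_i$ occurs, and on $[-d,c]$ otherwise.
Then each $Z_i$ has distribution $F$.
Let $\theta_i=M$ for $i<k$ and $\theta_i=0$ for $i\ge k$.
With probability tending to one as $M\to\infty$, the selected indices are $1,\dots,k-1$ and the index of the largest of $Z_k,\dots,Z_m$.
When that happens, each of the $m+k$ disjoint events causes a miss.

To show that (b) is sharp, write $Z_i=\sigma_i\xi_i$ with the $\xi_i$ independent standard normals.
Let $(\theta_i,\sigma_i)=(z_p,\varepsilon)$ for $i\le k$ and $(\theta_j,\sigma_j)=(0,1)$ for $j>k$.
Almost surely the following holds for all small $\varepsilon$.
If $\max_{j>k}\xi_j>z_p$, the maximizing index is selected and its interval misses.
Otherwise the selected set is $\{1,\dots,k\}$.
So the coverage probability tends to $(1-p)^{m-k}(1-p-q)^k$ as $\varepsilon\to0$.
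\end{proof}

For $m=2$, $k=1$, $p=q$ and symmetric $F$, the first construction is exchangeable and has $\SoS=3p$.
BHS show that the larger of two estimates needs no adjustment, so that $\SoS=2p$.
That result therefore requires the joint symmetry $(Z_1,Z_2)\sim(-Z_2,-Z_1)$ used in their proof; exchangeability with symmetric marginals is not enough.

\subsection{Largest $k$ of $m$ in absolute value}

For two independent normal estimators, BHS show that $(a,0)$ is least favorable among means with $\max_i|\theta_i|=a$, for the interval $Y_i\pm c$ around the estimate of larger absolute value.
This statement does not extend to $m=3$.
As $a\to\infty$, the coverage at $(a,0,0)$ tends to $\Phi(c)-\Phi(-c)$.
The coverage at $(a,a,a)$ tends to $\Phi(c)^3-\Phi(-c)^3$, which is smaller by the factor $1-\Phi(c)\Phi(-c)$.
What holds for all $m$ and $k$ is that the endpoint farther from zero needs adjustment only for $k$.

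\begin{prop}\label{prop:abs}
Suppose each $Z_i$ is symmetric about zero, and \eqref{eq:tails} holds with $p\le q<1/2$ and $0\le d_i\le c_i$.
For the $k$ indices with the largest $|Y_i|$, report
\[
[Y_i-c_i,\;Y_i+c_i]\cap[-|Y_i|-d_i,\;|Y_i|+d_i].
\]
Then $\SoS\le(2m-k)p+kq$.
For independent errors, $\SoS\le1-(1-p-q)^k(1-2p)^{m-k}$.
Both bounds are sharp over normal marginals with known variances, the first whenever it is at most one.
\end{prop}

The choice $p=q$, $c_i=d_i$ gives the Bonferroni intervals.

\begin{proof}
Put $\tau_i=|\theta_i|-d_i$ and $A=S_k(\tau)$.
Let $\eta_i=1$ if $\theta_i\ge0$ and $\eta_i=-1$ otherwise.
Consider the event that $-d_i\le\eta_iZ_i\le c_i$ for $i\in A$ and $|Z_j|\le c_j$ for $j\notin A$.
The probability of its complement satisfies the stated bounds.
On the event, $|Z_i|\le c_i$ for all $i$, and $|Y_i|\ge\eta_iY_i\ge\tau_i$ for $i\in A$.
Lemma~\ref{lem:exchange}, applied to $(|Y_i|)$, gives $|\theta_j|\le|Y_j|+d_j$ for every selected $j$.

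For sharpness, use the means and variances from the end of the proof of Proposition~\ref{prop:main}.
As $\varepsilon\to0$, the event of a miss converges almost surely to the union of the events $\{\xi_i\notin[-z_q,z_p]\}$, $i\le k$, and $\{|\xi_j|>z_p\}$, $j>k$.
These can be made independent, or disjoint if their probabilities sum to at most one.
\end{proof}

\subsection{Random $k$}

Let $d_i(q)$ be nonincreasing in $q$, with $\Pr\{Z_i<-d_i(q)\}\le q$.
Given $\beta\in(0,1)$ and a selected set $S(Y)$ of random size $K$, consider the intervals
\begin{equation}\label{eq:randomk}
[Y_i-c_i,\;Y_i+d_i(\beta/K)],\qquad i\in S(Y).
\end{equation}
Call $S$ \emph{monotone and simple} if, for each $i$ and each value of $(y_j)_{j\ne i}$, the set $\{y_i:i\in S(y)\}$ is closed upward and $|S(y)|$ is constant on it.
The second condition is due to \citet{by}, whose summation argument we use in (b) below.
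The one-sided Benjamini--Hochberg procedure is an example.

\begin{prop}\label{prop:random}
The intervals \eqref{eq:randomk} have $\SoS\le mp+\beta$ in each of these cases:
\begin{enumerate}
\item[(a)] $S(Y)=\{i:Y_i>t\}$ for a fixed $t$, and the dependence is arbitrary;
\item[(b)] $S$ is monotone and simple, and the errors are independent.
\end{enumerate}
If $S(Y)=S_K(Y)$ for an arbitrary function $K=K(Y)\le k$, then $\SoS\le mp+\beta\sum_{r=1}^k1/r$ under any dependence, and the factor $\sum_{r=1}^k1/r$ cannot be reduced.
\end{prop}

\begin{proof}
The lower endpoints contribute at most $mp$ in every case.
Put $\tau_i(r)=\theta_i-d_i(\beta/r)$, which is nonincreasing in $r$.
The upper endpoint for $i$ is correct when $Y_i\ge\tau_i(K)$.

(a) The sets $B_r=\{i:\tau_i(r)>t\}$ decrease with $r$.
If $B_1$ is empty, no selected upper endpoint can fail.
Otherwise let $r$ be the largest integer with $|B_r|\ge r$, and choose $A$ with $|A|=r$ and $B_{r+1}\subseteq A\subseteq B_r$.
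With probability at least $1-\beta$, $Y_i\ge\tau_i(r)$ for all $i\in A$.
Then $A\subseteq S(Y)$, so $K\ge r$ and the upper endpoints in $A$ are correct.
If some $j\notin A$ is selected, then $K\ge r+1$ and $Y_j>t\ge\tau_j(r+1)\ge\tau_j(K)$.

(b) Condition on $(Y_j)_{j\ne i}$, and let $K_i$ be the value of $K$ when $i$ is selected.
An upward closed set and a downward closed set of real numbers are negatively correlated under any distribution.
So the conditional probability that $i\in S$ and $Y_i<\tau_i(K_i)$ is at most $\beta/K_i$ times the conditional probability that $i\in S$.
Taking expectations and summing gives $\beta\,\EE\sum_{i\in S}1/K\le\beta$.

For the last statement, choose $i_1,\dots,i_k$ in turn, with $i_r$ maximizing $\tau_i(r)$ among the indices not yet chosen.
With probability at least $1-\beta\sum_{r\le k}1/r$, $Y_{i_r}\ge\tau_{i_r}(r)$ for all $r\le k$.
Suppose this holds, and let $j\in S_K(Y)$.
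If $j=i_r$ with $r\le K$, then $Y_j\ge\tau_j(K)$.
If not, some $i_r$ with $r\le K$ is unselected, and $Y_j\ge Y_{i_r}\ge\tau_{i_r}(r)\ge\tau_j(r)\ge\tau_j(K)$.

For sharpness, suppose $\beta\sum_{r\le k}1/r\le1$.
Take continuous marginals and fixed, widely separated $\theta_1>\dots>\theta_m$.
Make the events $\{Y_r<\tau_r(r)\}$, $r\le k$, disjoint with probabilities $\beta/r$, and let $K=r$ on the $r$th of them.
As the separation grows, the probability that an upper endpoint fails tends to $\beta\sum_{r\le k}1/r$.
\end{proof}

\section{The shortest possible intervals}\label{sec:shortest}

Proposition~\ref{prop:main}(c) shows that the offsets in \eqref{eq:intervals} cannot be reduced.
But a procedure could use all $m$ estimates to decide where to put each interval, and might thereby guarantee a smaller length.

In this section each $Z_i$ is standard normal and the joint distribution is unknown.
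A \emph{procedure} is any measurable rule that reports intervals $\cI_i(y)$ for $i\in S_k(y)$.
It need not be equivariant under shifts or permutations.
Let $L^*_\alpha(m,k)$ be the infimum of the numbers $L$ for which some procedure has all lengths at most $L$, and has $\SoS\le\alpha$ for every $\theta$ and every joint distribution.
For $N,s\ge1$ and $\alpha<1/2$, define
\begin{equation}\label{eq:ell}
\ell_\alpha(N,s)\equiv\min\{c+d:\;N\bPhi(c)+s\bPhi(d)\le\alpha\}.
\end{equation}
Proposition~\ref{prop:main}(a) gives $L^*_\alpha(m,k)\le\ell_\alpha(m,k)$.

\begin{prop}\label{prop:minimax}
Let $0<\alpha\le0.05$ and $m\ge3$.
\begin{enumerate}
\item[(a)] $L^*_\alpha(m,k)\ge\ell_\alpha(m-s,s)$ for every positive integer $s\le\min(k,m/2)$.
In particular, for $k\le m/2$,
\[
\ell_\alpha(m-k,k)\le L^*_\alpha(m,k)\le\ell_\alpha(m,k).
\]
\item[(b)] If $m\ge100$, then $L^*_\alpha(m,1)=\ell_\alpha(m,1)$.
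\end{enumerate}
\end{prop}

\begin{corollary}\label{cor:gap}
Let $0<\alpha\le0.05$ and $m\ge3$. For $k\le m/2$,
\[
0\le\ell_\alpha(m,k)-L^*_\alpha(m,k)\le\frac{\log\{m/(m-k)\}}{z_{\alpha/(m-k)}}.
\]
As $m\to\infty$ with $\alpha$ fixed, $\ell_\alpha(m,k)-L^*_\alpha(m,k)\to0$ uniformly in $1\le k\le m$.
\end{corollary}

The proof of Proposition~\ref{prop:minimax} is in Appendix~\ref{app:proof}.
We construct data sets that each have two explanations, which disagree about one selected parameter by at least the claimed length.
A shorter interval must be wrong under one of them.
The work lies in fitting both explanations under the normal marginals, with no loss of probability.

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
For $u\ge0$, write $e_x(u)\equiv\exp(-xu-u^2/2)$. Then
\begin{equation}\label{eq:gauss}
\phi(x+u)=\phi(x)e_x(u),\qquad\bPhi(x+u)\le\bPhi(x)e_x(u).
\end{equation}
The minimizer in \eqref{eq:ell} has $c\ge z_{\alpha/N}$ and $d\ge z_{\alpha/s}$.
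For $\lambda,\lambda'\ge1$, adding $c^{-1}\log\lambda$ to $c$ and $d^{-1}\log\lambda'$ to $d$ shows that
\begin{equation}\label{eq:scale}
\ell_\alpha(\lambda N,\lambda's)\le\ell_\alpha(N,s)+\frac{\log\lambda}{z_{\alpha/N}}+\frac{\log\lambda'}{z_{\alpha/s}}.
\end{equation}
This gives the bound for $k\le m/2$.
For $k>m/2$, take $s=\lfloor m/2\rfloor\ge m/3$; the gap is then at most $2(\log3)/z_{3\alpha/m}$.
Both bounds tend to zero.
\end{proof}

Since $z_{\alpha/m}+z_{\alpha/k}\le\ell_\alpha(m,k)\le z_{\alpha/(2m)}+z_{\alpha/(2k)}$, it follows that
$L^*_\alpha(m,k)\sim\sqrt{2\log m}+\sqrt{2\log k}$.
The Bonferroni length is asymptotic to $2\sqrt{2\log m}$.

\section{Adapting to the observed gaps}\label{sec:zoom}

A length that is best in the worst case is too long when the selected estimates are far ahead of the rest.
The zoom correction of \citet{zoom} takes advantage of such gaps.
We recall its version for unknown dependence, which uses the union bound.

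Suppose $\Pr\{Z_i>x\}\le G(x)$ and $\Pr\{Z_i<-x\}\le G(x)$ for all $i$ and $x\ge0$.
We assume that $G$ is continuous, convex and log-concave on $[0,\infty)$, and decreases strictly from $G(0)=1/2$ to $0$.
Normal, logistic and Laplace tails qualify.
For $\mu\in\R^m$, let $\Delta_j(\mu)=(\mu_{(k)}-\mu_j)_+$, and let $r(\mu)$ be the unique solution $r$ of
\begin{equation}\label{eq:radius}
\sum_{j=1}^mG\bigl(\max\{r,\Delta_j(\mu)/2\}\bigr)=\alpha/2.
\end{equation}
The zoom confidence set is
\[
\cC(y)=\bigl\{\mu:|y_j-\mu_j|\le\max\{r(\mu),\Delta_j(\mu)/2\}\text{ for all }j\bigr\}.
\]
For $i\in S_k(y)$, let $\cI_i^{\rm zoom}(y)$ be the smallest closed interval containing $\{\mu_i:\mu\in\cC(y)\}$.
Zrnic and Fithian report this interval or an enlargement that is easier to compute.

\begin{prop}\label{prop:zoom}
For every $\alpha\in(0,1)$ and under any dependence, the intervals
\begin{equation}\label{eq:trunc}
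\cI_i^{\rm zoom}(Y)\cap\Bigl(-\infty,\;Y_i+G^{-1}\bigl(\tfrac{\alpha}{4k}\bigr)\Bigr],\qquad i\in S_k(Y),
\end{equation}
have $\SoS\le\alpha$. Their lengths never exceed $G^{-1}(\frac{\alpha}{2m})+G^{-1}(\frac{\alpha}{4k})$.
\end{prop}

The zoom intervals in \eqref{eq:trunc} are computed at the full level $\alpha$, so nothing is given up in return for the truncation.
The improvement is strict for some data whenever $m>2k$.
To see this, let $r_B=G^{-1}(\frac{\alpha}{2m})$.
If the range of $y$ is at most $2r_B$, then $y\pm r_B\one\in\cC(y)$, so the zoom intervals contain the Bonferroni intervals.

\begin{proof}
Write $A=S_k(\theta)$, $r=r(\theta)$, $\Delta_j=\Delta_j(\theta)$ and $\rho_j=\max\{r,\Delta_j/2\}$.
Let $d=\min\{r,G^{-1}(\frac{\alpha}{4k})\}$, and let $\Omega$ be the event that
\[
-d\le Z_i\le r\quad(i\in A),\qquad
\Delta_j-3\rho_j\le Z_j<\max\{r,\Delta_j-d\}\quad(j\notin A).
\]

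\emph{$\Omega$ has probability at least $1-\alpha$.}
The condition for $j\notin A$ fails with probability at most
\begin{equation}\label{eq:cost}
G(\max\{r,\Delta_j-d\})+G(3\rho_j-\Delta_j)\le G(\rho_j)+G(2\rho_j-d).
\end{equation}
To verify \eqref{eq:cost}, note that equality holds for $\Delta_j\ge2r$.
As a function of $\Delta_j$, the left side is increasing on $[0,r+d]$ and convex on $[r+d,2r]$, and it equals $G(r)+G(2r-d)$ at both ends of the second interval.

Log-concavity gives $G(2\rho_j-d)G(d)\le G(\rho_j)^2\le G(\rho_j)G(r)$.
Put $u=2kG(r)/\alpha$ and $v=2kG(d)/\alpha=\max\{u,1/2\}$.
By \eqref{eq:radius}, $\sum_{j\notin A}G(\rho_j)=(1-u)\alpha/2$. Hence
\[
\Pr\{\Omega^c\}\le\frac\alpha2\left[1+v+\frac{u(1-u)}{v}\right]\le\alpha.
\]
The last step is an equality if $v=u$, and follows from $u(1-u)\le1/4$ if $v=1/2$.

\emph{The intervals cover on $\Omega$.}
Let $S=S_k(Y)$.
On $\Omega$, the $k$ estimates in $A$ are at least $\theta_{(k)}-d$, so every selected estimate is too.
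Thus $j\in S\setminus A$ implies $Z_j\ge\Delta_j-d$, which forces $Z_j<r$.
We conclude that
\begin{equation}\label{eq:onOmega}
-d\le Z_i\le r\ \text{ for }i\in S,\qquad Y_j\ge\theta_{(k)}-3\rho_j\ \text{ for all }j.
\end{equation}
In particular, the truncation excludes no selected parameter.

It remains to find $\mu\in\cC(Y)$ that agrees with $\theta$ on $S$.
We use the extremal vector of \citet{zoom}.
Let $t=\min_{i\in S}\theta_i\le\theta_{(k)}$.
Set $\mu_i=\theta_i$ for $i\in S$, and $\mu_j=\min\{t,(2Y_j+t)/3\}$ for $j\notin S$.
Then $\mu_{(k)}=t$ and $\Delta_i(\mu)=0$ on $S$.
For $j\notin S$, \eqref{eq:onOmega} gives $\Delta_j(\mu)/2=(t-Y_j)_+/3\le\rho_j$.
Comparing \eqref{eq:radius} for $\mu$ and for $\theta$ shows that $r(\mu)\ge r$.

Now $|Y_i-\mu_i|\le r$ for $i\in S$.
If $j\notin S$ and $Y_j<t$, then $|Y_j-\mu_j|=\Delta_j(\mu)/2$.
If $j\notin S$ and $Y_j\ge t$, choose $i\in S$ with $\theta_i=t$; then $0\le Y_j-\mu_j\le Y_i-\theta_i\le r$.
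So $\mu\in\cC(Y)$.

\emph{Length.}
Suppose $\mu\in\cC(y)$ and $\Delta_j(\mu)/2>r(\mu)$.
Then $y_j<\mu_{(k)}-r(\mu)\le y_i$ for all $i\in S_k(\mu)$, so $j$ is not selected.
Hence every selected $i$ has $\mu_i\ge y_i-r(\mu)\ge y_i-r_B$.
\end{proof}

\section{Comparisons}\label{sec:comparisons}

Table~\ref{tab:lengths} compares maximum lengths for standard normal marginals.
Every method in the table is valid under arbitrary dependence.

\begin{table}[ht]
\centering
\begin{tabular}{|rr|c|c|c|c|}
\hline
$m$&$k$&Lower bound,&Fixed&Truncated zoom&Zoom and\\
&&all procedures&offsets&(upper bound)&Bonferroni\\
\hline\hline
$100$&$1$&5.42&5.42&5.72&6.96\\
$100$&$5$&6.04&6.05&6.29&6.96\\
$10{,}000$&$1$&6.48&6.48&6.81&9.13\\
$10{,}000$&$10$&7.36&7.36&7.59&9.13\\
\hline
\end{tabular}
\caption{Maximum interval length for $\alpha=0.05$.
The first three columns of lengths come from Propositions~\ref{prop:minimax}, \ref{prop:main} and \ref{prop:zoom}.}
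\label{tab:lengths}
\end{table}

The fixed offsets leave little or no room for improvement in the worst case.
The truncated zoom intervals can be somewhat longer, but they shrink as the selected estimates separate from the others.

Stronger assumptions can give shorter intervals.
For independent normal errors with a common variance, the calculation of \citet{fcw} improves slightly on Proposition~\ref{prop:main}(b).
Part (c) shows that no such improvement holds uniformly over unequal variances.
For jointly normal errors and $k=1$, the intervals of \citet{akm} and \citet{sb} can be shorter than ours when the winner is well separated.
We do not claim to dominate those methods for every data set.

\section{Discussion}

Adjusting the lower endpoints for $m$ and the upper endpoints for $k$ is justified by the ordering of the estimates alone.
With normal marginals and unknown dependence, it is also essentially the best adjustment available when methods are judged by the length they guarantee.

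We have not determined $L^*_\alpha(m,k)$ exactly for $k\ge2$ or for $m<100$.
The restrictions $\alpha\le0.05$ and $m\ge100$ come from simple density bounds in the appendix and have not been optimized.
The distributions used there have normal marginals but are not jointly normal.
Our lower bound therefore does not apply to procedures that are valid only for independent, or only for jointly normal, errors.
We do not know the minimax length in those smaller models.

\appendix
\section{Proof of Proposition~\ref{prop:minimax}}\label{app:proof}

The argument is a two-point comparison in the manner of Le Cam, averaged over permutations and translations in the manner of Hunt and Stein.
Let $n=m-s$. We treat two cases together.

\medskip\noindent
\textbf{Case (a)}\quad $s\le\min(k,m/2)$ and $N=n$.

\noindent
\textbf{Case (b)}\quad $s=k=1$ and $N=m\ge100$.
\medskip

\noindent
In both, $N\ge\max(2,s)$. We prove the following claim.

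\begin{quote}
Let $0<\gamma\le0.0505$ and $L=\ell_\gamma(N,s)$.
If all the intervals of a procedure are shorter than $L$, then the supremum of its $\SoS$ error rate is at least $\gamma$.
\end{quote}

This suffices.
Since $\ell_\alpha(N,s)=\ell_\gamma(N\gamma/\alpha,s\gamma/\alpha)$, inequality \eqref{eq:scale} shows that $\ell_\gamma(N,s)\to\ell_\alpha(N,s)$ as $\gamma\downarrow\alpha$.
So if the lengths are bounded by a number smaller than $\ell_\alpha(N,s)$, the claim applies with some $\gamma>\alpha$.

\subsection{Constants}

Let $(c,d)$ attain $\ell_\gamma(N,s)$, so $L=c+d$.
The constraint in \eqref{eq:ell} is active, and the Lagrange condition is $N\phi(c)=s\phi(d)\equiv\kappa$. Put
\[
a=\frac{\bPhi(d)}{\phi(d)},\qquad b=\frac{\bPhi(c)}{\phi(c)},\qquad w=a+b=\frac\gamma\kappa,\qquad\delta=L-2w.
\]
For $x>0$, the Mills ratio $\bPhi(x)/\phi(x)$ is decreasing and lies between $x/(1+x^2)$ and $1/x$.
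Since $N\ge s$, we have $d\le c$ and $b\le a$.
Hence $\bPhi(c)\le\gamma/(2N)$, and also $\bPhi(d)<\gamma/s$.
In case (b), $c^2=d^2+2\log m$.
Normal tables now give
\begin{equation}\label{eq:numbers}
\begin{array}{ll}
\text{always:}&d>1.64,\quad a<0.49,\quad c>2.23,\quad b<0.39,\quad\kappa/n<0.034;\\
\text{if }s\ge2:&d>1.95,\quad a<0.43;\\
\text{in case (b):}&c>3.44,\quad b<0.28,\quad\kappa/n<0.002.
\end{array}
\end{equation}
In particular $\delta>0$ and $c-a>1$.

We use only parameters of the form $\theta=h\one+\delta\one_A$ with $|A|=s$, where $\one_A$ is the indicator vector of $A$.
Call $h$ the \emph{base level} and the members of $A$ the \emph{leaders}.

\subsection{Data with two explanations}

Give $v\in(-a,b)$ the constant density $\kappa$, so the total mass is $\gamma$.
Define $t\ge0$ and two errors $x,x'$ by
\[
\begin{array}{llll}
v\ge0:& N[\bPhi(c)-\bPhi(c+t)]=\kappa v,& x=c+t,& x'=-d+v;\\[2pt]
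v<0:& s[\bPhi(d)-\bPhi(d+t)]=\kappa|v|,& x=c+v,& x'=-d-t.
\end{array}
\]
Then $x$ has density $\kappa$ on $(c-a,c)$ and $N\phi$ on $(c,\infty)$.
Likewise, $x'$ has density $s\phi$ on $(-\infty,-d)$ and $\kappa$ on $(-d,-d+b)$.
Because $\phi$ decreases on $[0,\infty)$, we have $t\ge|v|$, so
\[
E\equiv x-x'-L=t-|v|\ge0.
\]

Add three further coordinates.
The first two are a variable $V$ uniform on $(0,1)$ and a uniform permutation of the indices, independent of each other and of everything else.
The third is a \emph{type}.
In case (a), the type is always \emph{swap}.
In case (b), a point with $x'>-d-b/10$ has type \emph{shift} with conditional probability $1/m$, and all other points have type swap.
Let $\nu$ be the resulting measure, of total mass $\gamma$, on points $\omega$.
Since $E\le t$, \eqref{eq:gauss} gives
\begin{equation}\label{eq:Etail}
\nu\{E>u\}\le N\bPhi(c+u)+s\bPhi(d+u)\le\gamma\,e_d(u),\qquad u\ge0.
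\end{equation}

The permutation assigns the indices to the roles in Table~\ref{tab:twins}, which defines two pairs $(\theta,Z)$ for each $\omega$.
In every row, $\theta_i+Z_i$ is the same for the two pairs, so they explain the same data $Y(\omega)$.
The first explanation has base level $0$.
The second has base level $T=2w+E$ for a swap and $T=L+E$ for a shift.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|ll|ll|}
\hline
&&\multicolumn{2}{c|}{First explanation}&\multicolumn{2}{c|}{Second explanation}\\
Type&Role (number)&$\theta_i$&$Z_i$&$\theta_i$&$Z_i$\\
\hline\hline
swap&target ($1$)&$0$&$x$&$T+\delta$&$x'$\\
&partner ($1$)&$\delta$&$-d+b+wV$&$T$&$c-a-3w+wV-E$\\
&upper ($s-1$)&$\delta$&$2w+E-V/2$&$T+\delta$&$-V/2$\\
&lower ($n-1$)&$0$&$(1+V)/2$&$T$&$(1+V)/2-2w-E$\\
\hline
shift&target ($1$)&$\delta$&$x$&$T+\delta$&$x'$\\
&rest ($n$)&$0$&$c-a-wV$&$T$&$-d-a-wV-E$\\
\hline
\end{tabular}
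\caption{Two explanations of the same data.}
\label{tab:twins}
\end{table}

The target's estimate exceeds $c-a$.
The estimates in the partner, lower and rest roles are less than $c-a$.
So at most $s-1<k$ other estimates are as large as the target's, and the target is selected.
The two explanations give the target parameter values that differ by $L+E\ge L$.

\subsection{The marginals}

Fix $A$ with $|A|=s$.
For each explanation, restrict $\binom ms\nu$ to the points where the leader set is $A$, and take the image under $Z$.
Let $Q_A$ be the sum of these two measures on $\R^m$; its mass is $2\gamma$.
We show that every marginal density of $Q_A$ is at most $\phi$.

By symmetry, a leader's marginal is a sum over the entries of Table~\ref{tab:twins} with $\theta_i=\delta$ or $T+\delta$, each weighted by its number divided by $s$.
A non-leader's marginal is the sum over the other entries, each weighted by its number divided by $n$.
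An entry containing $\pm\lambda V$ has density at most its mass divided by $\lambda$.
If it also contains $E$, then \eqref{eq:Etail} bounds its density beyond the range it would have for $E=0$.
Recall that $2\gamma\le0.101$.

\medskip\noindent\textbf{Leaders.}
The entries $x'$ together contribute $\phi$ on $(-\infty,-d)$ and $\phi(d)$ on $(-d,-d+b)$.
The partner contributes at most $\gamma/(sw)=\phi(d)$ on $(-d+b,-d+b+w)$.
By \eqref{eq:numbers}, $-d+b+w<0$, so these contributions total at most $\phi$.

In case (b), the only other contribution is from $x$ in a shift.
It is $\phi$ on $(c,\infty)$ and at most $\phi(c)$ on $(c-a,c)$, and it does not overlap the others.

If $s\ge2$, then $-d+b+w<-0.74$ and $2w<1.64$.
The only other contributions are from the upper role, and they are supported in $(-1/2,\infty)$.
On $(-1/2,0)$ they total at most $0.202<\phi(1/2)$.
On $[0,1.64]$ they total at most $0.101<\phi(1.64)$.
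At $1.64+u$, $u>0$, they total at most $0.101\,e_d(u)\le\phi(1.64+u)$.

\medskip\noindent\textbf{Non-leaders, above $c-a$.}
Only $x$ in a swap contributes.
Its contribution is $\phi$ on $(c,\infty)$ and $\phi(c)$ on $(c-a,c)$, with one exception.
In case (b), the points with $v<0$ and $t\ge b/10$ are all swaps, so the contribution at $c+v$ is $\frac{m}{m-1}\phi(c)$.
At those points $|v|=\int_0^te_d(u)\,du\ge(b/10)\,e_d(b/10)\ge0.09b$, because $db<1$ and $b<0.28$.
For $0.09b\le|v|\le a$,
\begin{equation}\label{eq:slack}
\log\frac{\phi(c-|v|)}{\phi(c)}\ge\frac{c|v|}2\ge0.045\,bc>0.04>\log\frac m{m-1}.
\end{equation}
So the contribution is again at most $\phi$.

\medskip\noindent\textbf{Non-leaders, below $c-a$.}
There are five contributions; the last two occur only in case (b). Here $u\ge0$.
\begin{enumerate}
\item[(i)] Partner, second explanation. It is supported below $c-a-2w$, is at most $\kappa/n$, and is at most $(\kappa/n)e_d(u)$ at $c-a-3w-u$.
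\item[(ii)] Lower, first explanation. It is supported in $(1/2,1)$ and is at most $0.101$.
\item[(iii)] Lower, second explanation. It is supported below $1$, is at most $0.101$, and is at most $0.101\,e_d(u)$ at $1/2-2w-u$.
\item[(iv)] Rest, first explanation. It is supported in $(c-a-w,c-a)\subset(2,\infty)$ and is at most $\gamma/(mw)=\phi(c)$.
\item[(v)] Rest, second explanation. It is supported below $-d-a$ and is at most $\phi(c)$.
\end{enumerate}

On $(1,c-a)$ only (i) and (iv) occur, and their supports are disjoint.
Each is at most $\kappa/n\le\phi(c-a)$, where in case (b) we use \eqref{eq:slack}.
On $[1/2,1]$ the total is at most $0.236<\phi(1)$.
On $[-1.26,1/2)$ it is at most $0.135<\phi(1.26)$.
By \eqref{eq:numbers}, both $c-a-3w$ and $1/2-2w$ exceed $-1.26$.
So at $-1.26-u$, contributions (i) and (iii) total at most $0.135\,e_d(u)\le\phi(1.26+u)$.
This completes case (a).

In case (b), we must also make room for (v) at points $z<-d-a$.
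Now $w<0.77$, so both $c-a-3w$ and $1/2-2w$ exceed $-1.04$.
Since $\phi(1.04)>0.232$, contributions (i) and (iii) at $z=-1.04-u$ total at most $0.103\,e_d(u)\le0.45\,\phi(z)$.

To bound (v), put $r=d+a+w+b/10$.
Then $r-d=2a+1.1b<1.288$, and $d(r-d)<3.1$ because $db\le da<1$. Therefore
\[
\frac{\phi(c)}{\phi(r)}=\frac1m\exp\Bigl\{d(r-d)+\frac{(r-d)^2}2\Bigr\}<\frac{e^{3.93}}{100}<0.51.
\]
In particular $r<c$, and (v) is at most $0.51\,\phi(z)$ for $z\ge-r$.
To reach $z=-r-u$ requires $E>b/10+u$.
A shift with $v<0$ has $E\le t<b/10$, so only shifts with $v\ge0$ and $t>u$ contribute.
Their mass is $\bPhi(c+u)$. Thus (v) at $z=-r-u$ is at most
\[
\bPhi(c+u)/w\le\phi(c)\,e_c(u)\le0.51\,\phi(r)\,e_r(u)=0.51\,\phi(z).
\]
The total is at most $0.96\,\phi(z)$, which completes case (b).

\medskip
Let $R_i$ be the standard normal law minus the $i$th marginal of $Q_A$.
We have shown that $R_i$ is a nonnegative measure, and its mass is $1-2\gamma$. Hence
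\[
P_A\equiv Q_A+(1-2\gamma)^{1-m}\,R_1\times\dots\times R_m
\]
is a probability distribution with standard normal marginals, and $P_A\ge Q_A$.

\subsection{Averaging over translations}

Consider a procedure whose intervals are all shorter than $L$, applied to the data $Y(\omega)+h\one$.
For $j=1,2$, let $M_j(h,\omega)$ be the indicator that the target's interval excludes $h$ plus the target's parameter in the $j$th explanation.
Those two values are at least $L$ apart, so
\begin{equation}\label{eq:miss}
M_1(h,\omega)+M_2(h,\omega)\ge1.
\end{equation}
Let $\alpha^*$ be the supremum of the procedure's $\SoS$ error rate.
Fix $h$, and average over $A$ the error rate at $\theta=h\one+\delta\one_A$, $Z\sim P_A$.
Because $P_A\ge Q_A$,
\[
\alpha^*\ge\int\bigl[M_1(h,\omega)+M_2(h-T(\omega),\omega)\bigr]\,d\nu(\omega).
\]
Now average over $h\in[0,H]$.
The first argument of $M_1$ ranges over $[0,H]$, and that of $M_2$ over $[-T,H-T]$.
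Applying \eqref{eq:miss} on the overlap gives
\[
\alpha^*\ge\int\bigl(1-T(\omega)/H\bigr)_+\,d\nu(\omega).
\]
As $H\to\infty$, the right side increases to $\gamma$. This proves the claim. \qed

\end{document}
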